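\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{.5\baselineskip}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand{\HT}{\mathsf{HoTT}}
\newcommand{\XT}{\mathsf{HoTT}^{\mathrm{ext}}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{S}}
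\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\seq}{\mathrel{=^{\mathrm{s}}}}
\newcommand{\wh}{\widehat}
\newcommand{\hatof}[1]{(#1)^{\wedge}}
\newcommand{\ext}[3]{\{#1\mid #2\mapsto #3\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Every Proposition as a Cofibration]{Every Proposition as a Cofibration:\\[.1cm] Extension Types and Simplicial Type Theory Are Conservative over Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The terms of an \emph{extension type} satisfy a boundary condition judgmentally. Such types, together with the logic that describes their boundaries, distinguish Riehl and Shulman's simplicial type theory from homotopy type theory (HoTT) with a postulated interval. We prove that they can always be eliminated.

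We consider an extension of HoTT in which \emph{every} proposition may serve as a face formula. It has strict extension types, judgmental case analysis on disjunctions for both terms and types, and equality reflection for shapes. Our main theorem says that it is Morita equivalent to HoTT, also in the presence of arbitrary axioms: every type is equivalent to a type of HoTT, and every term can be identified with a term of HoTT. Consequently, each theorem of simplicial type theory, with its boundary conditions read up to homotopy, is a theorem of HoTT with a postulated interval. The same holds for every other face calculus.

We also show that two-level type theory stays conservative over HoTT if one assumes a path interval and declares all injections between fibrant types to be cofibrations. This answers a question of Kraus. All theories are taken with non-cumulative universes.
\end{abstract}

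\maketitle

\section{Introduction}

\paragraph{Strict and weak boundaries.}
In the simplicial type theory of Riehl and Shulman \cite{RS}, an arrow from $x$ to $y$ in a type $A$ is a function $f$ on the directed interval such that $f(0)$ and $f(1)$ are \emph{judgmentally} $x$ and $y$. The type of these functions is an extension type. Boundaries are described in a separate logic of \emph{topes}, or face formulas, which has judgmental principles of its own. Equal points of a cube are interchangeable, and a term can be defined by cases on a disjunction if the cases agree on the overlap.

There is a second way to develop the same mathematics \cite{GWB,dJKL}. One stays in homotopy type theory (HoTT), postulates an interval type $\mathbb{I}$, and takes the arrows to be
\begin{equation}\label{eq:hom}
 \Sigma(f:\mathbb{I}\to A).\ \Id(f\,0,x)\times\Id(f\,1,y).
\end{equation}
The first approach has more judgmental equalities and needs a dedicated proof assistant such as Rzk \cite{KSA}. The second can be carried out in existing systems. Is every theorem of the first also a theorem of the second? One cannot simply replace each boundary equation by an identification. A derivation uses these equations silently to make later expressions well typed, and the inserted transports create coherence problems in ever higher dimensions.

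\paragraph{Which cofibrations are free.}
Kraus \cite{Kraus} shows that extension types and their whole calculus are definable in two-level type theory (2LTT), which is conservative over HoTT \cite{2LTT}. This reduces the question to one assumption, namely that the shape inclusions of interest are \emph{cofibrations}. The conservativity theorem for 2LTT does not cover that assumption. For the same reason, Kraus's comparison of HoTT with a theory of Glue types needs a postulated path interval on the HoTT side, and he asks whether this postulate can be discharged \cite[\S6]{Kraus}.

We settle both questions. To treat all face calculi at once, we introduce a theory $\XT$ in which the face formulas are arbitrary propositions. Every face calculus translates into it. We prove that the inclusion $\HT\to\XT$ is a \emph{Morita equivalence}: up to homotopy, $\XT$ has no new types and no new terms.

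\paragraph{How the proof works.}
We start from a model $\B$ of HoTT and work in simplicial presheaves on $\B$. There, the terms of a type of $\B$ form a set. We complete these sets to homotopy types by nullifying those that come from contractible types. A short internal argument shows that the completed types form univalent universes (Section~\ref{sec:completion}).

The completed types satisfy descent for disjunctions up to homotopy. Judgmental case analysis needs strict descent, and needs it for the universe as well. We therefore construct equivalent universes that are strict sheaves and classify strict sheaves (Section~\ref{sec:sheaves}). They give a model of $\XT$, which a logical relation connects with $\B$ (Section~\ref{sec:relation}). Finally, we take for $\B$ a model that contains the syntax of both theories (Section~\ref{sec:equivalence}). No normalization theorem is used, and the face calculus need not be decidable.

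\paragraph{Scope.}
Our universes are non-cumulative, as in Agda. The metatheory is ZFC with arbitrarily large inaccessible cardinals. We do not treat modalities or the Kan operations of cubical type theories. The proofs have not been formalized.

\paragraph{Contributions.}
\begin{itemize}[noitemsep]
\item We prove that $\XT$ is Morita equivalent to $\HT$, over any set of axioms (Theorem~\ref{thm:main}).
\item We deduce that the theorems of simplicial type theory transfer to HoTT with a postulated interval, and likewise for every face calculus (Corollary~\ref{cor:rs}).
\item We show that every model of HoTT is weakly equivalent to one with strict extension types along all propositions (Theorem~\ref{thm:models}).
\item We discharge the path interval of \cite{Kraus}, and show that all injections between fibrant types may be assumed to be cofibrations (Theorem~\ref{thm:2ltt}).
\end{itemize}

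\paragraph{Related work.}
\emph{Extension types and their semantics.}
Riehl and Shulman \cite{RS} interpret their theory in bisimplicial sets and related model categories, and Weinberger \cite{Wei} makes this interpretation strictly stable under substitution. Together with \cite{Shu19}, this gives semantics in suitable Grothendieck $\infty$-toposes. Soundness for these models does not by itself yield derivations in HoTT. Individual results have been established directly with a postulated interval \cite{GWB,dJKL}, but we know of no earlier general transfer theorem. Extension types indexed by propositions occur in controlled unfolding \cite{Unfold}. Kraus \cite[Rem.~3.3]{Kraus} explains how the shape-indexed ones reduce to them, and we use this reduction.

\emph{Conservativity.}
The prototype is Hofmann's theorem on equality reflection \cite{Hof}, which assumes uniqueness of identity proofs. Morita equivalences of type theories are due to Isaev \cite{Isaev}, and Bocquet \cite{Boc20} develops general methods for them. Cavallo and Sattler \cite{CS} eliminate reversals from cubical type theories, a comparison in which both sides have a strict face calculus. Maruyama \cite{Mar} and Petrowitsch \cite{Pet} prove the internal language conjecture for $\Sigma$, $\Pi$, identity types and univalent universes. Maruyama also glues a prescribed strict model to a semantic one. These signatures contain no extension types, and we do not use the two results.

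\emph{The tools we use.}
Our completion is close in purpose to Bocquet's strict Rezk completion \cite{Boc23}. Proposition~\ref{prop:completion} can be read as an internal form of Kapulkin's theorem that models of type theory present locally cartesian closed $\infty$-categories \cite{Kap}. The device of proving that a classifying type is modal appears in work of Myers \cite{Myers}. The extension argument for our universe adapts the proof of simplicial univalence \cite{KL21}. Relations that are graphs of equivalences are familiar from univalent parametricity \cite{TTS}, and gluing for HoTT from \cite{Shu15}. Placing a syntax over an open subtopos is an idea from synthetic Tait computability \cite{Ste}.

\section{A type theory with all propositions as faces}\label{sec:theories}

\subsection{Background: homotopy type theory}

By $\HT$ we mean the following version of the theory in \cite{Book}. Each type has a level $n\in\mathbb{N}$, and the types of level $n$ correspond bijectively to the terms of a universe $\U_n$ of level $n+1$. There are $\Pi$- and $\Sigma$-types with judgmental $\beta$ and $\eta$, formed at the maximum of the two levels. There is a unit type with $\eta$ at every level, so types can be lifted. There are identity types $\Id$, an empty type, binary sums, natural numbers, $W$-types and pushouts. These eliminate into every level and compute judgmentally on point constructors. The computation rule for the path constructor of a pushout is an identification. Function extensionality and univalence are assumed. For propositions, $P\vee Q$ denotes the join, which is again a proposition.

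A \emph{set of axioms} $\Ax$ is a well-ordered family of constants, each of a closed type of $\HT$ that may mention earlier constants. A \emph{model} is a category with families carrying the structure in question, and morphisms preserve all structure strictly. The \emph{syntax} of a theory is its initial model, whose contexts are telescopes. Since we have $\Pi$-types and universes, each inductive type former can be presented by closed constants, one for each choice of levels, together with its computation rules.

\subsection{The strict rules}

\begin{definition}[The theory $\XT$]\label{def:xt}
The theory $\XT$ extends $\HT$ by three groups of rules.
\begin{enumerate}
\item \emph{(Copies.)} For a type $A$ with a proof that it is a set, there is a type $[A]$ of the same level, a map $\varepsilon:[A]\to A$, and a proof that $\varepsilon$ is an equivalence. From a term of $\Id_{[A]}(u,v)$ one may infer $u\equiv v$.

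If $P$ is a proposition, we call $[P]$ a \emph{face}. Any two terms of a face are judgmentally equal.
\item \emph{(Extension types.)} For a face $\varphi$, a type $A$ and $a:\varphi\to A$, there is a type $\ext{A}{\varphi}{a}$, at the maximum of the two levels. An operation $\out$ is a bijection from its terms to those terms $x:A$ for which $p:\varphi\vdash x\equiv a\,p$. There is a proof that the following map is an equivalence:
\begin{equation}\label{eq:compare}
 \ext{A}{\varphi}{a}\longrightarrow \Sigma(x:A).\,\Pi(p:\varphi).\,\Id(x,a\,p),\qquad u\longmapsto(\out\,u,\lambda p.\refl).
\end{equation}
\item \emph{(Case analysis.)} In a context with a term of $P\vee Q$, the terms of any type $A$ correspond bijectively, by restriction, to the pairs $u:[P]\to A$ and $v:[Q]\to A$ such that $p:[P],\,q:[Q]\vdash u\,p\equiv v\,q$. In a context with a term of the empty type, every type has exactly one term.
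\end{enumerate}
\end{definition}

The bijections are with respect to judgmental equality, so they comprise introduction, elimination, $\beta$- and $\eta$-rules. Taking $A$ to be a universe in (3) gives case analysis for types.

\subsection{Face calculi}

A \emph{face calculus} is a many-sorted coherent theory $\TT$ without quantifiers. Its formulas are built from equations and relations using $\top,\bot,\wedge,\vee$, and its axioms are entailments. Let $\RS[\TT]$ be the three-layer type theory of \cite[\S2]{RS}, with cubes and topes given by $\TT$, with $\HT$ as its type layer, and with relative function extensionality \cite[Axiom~4.6]{RS}. Simplicial type theory is the case where $\TT$ is the theory of total orders with distinct least and greatest elements.

Let $\HT[\TT]$ be $\HT$ with axioms that postulate a model of $\TT$. They provide a set in $\U_0$ for each sort, a function for each function symbol, a family of propositions for each relation symbol, and a proof of each axiom of $\TT$. Let $\XT[\TT]$ be $\XT$ with the same axioms.

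\begin{lemma}[Translating a face calculus]\label{lem:translate}
There is a translation of $\RS[\TT]$ into $\XT[\TT]$ that preserves all judgments and all constructs of $\HT$.
\end{lemma}
\begin{proof}
Replace each sort $\sigma$ of the postulated model by $[\sigma]$ and transport the structure along $\varepsilon$. Cubes become products of these copies. Each tope $\varphi$ denotes a proposition $|\varphi|$, and we put $\bar\varphi:=[\,|\varphi|\,]$. A context $\Xi\mid\Phi\mid\Gamma$ becomes $\Xi,\bar\Phi,\Gamma$. An entailment $\Phi\vdash\psi$ yields a map $\bar\Phi\to\bar\psi$. This map is judgmentally unique, so the translation does not depend on derivations in the tope layer.

Equal cube terms become judgmentally equal by reflection and the $\eta$-rules for products. The eliminators for $\bot$ and $\vee$, with their equations, are given by case analysis. The extension type of $a$ along $\{t:I\mid\varphi\}\subseteq\{t:I\mid\psi\}$ becomes
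\[
 \Pi(t:I).\,\Pi(p:\bar\psi).\,\ext{A}{\bar\varphi}{a},
\]
and its rules follow from those of $\Pi$ and $\out$. If $A$ is pointwise contractible, the codomain of \eqref{eq:compare} is contractible, and so is the displayed type. This is relative function extensionality.
\end{proof}

\section{Completing a model}\label{sec:completion}

Until the end of Section~\ref{sec:relation}, we fix a set-sized model $\B$ of $\HT+\Ax$.

\subsection{Background: simplicial presheaves}

Let $\E$ be the category of simplicial presheaves on $\B$, with Yoneda embedding $\yo$. We use the injective model structure, which is proper and simplicial. Its cofibrations are the monomorphisms, and its weak equivalences are detected at each object of $\B$. By Shulman's theorem \cite[\S6, \S8]{Shu19}, its fibrations model homotopy type theory with nullification and arbitrarily large univalent universes. We fix such a universe $\V$, large enough for the fibrations to which we apply it.

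We reason in this \emph{ambient} homotopy type theory and also in the extensional language of the topos $\E$. We write $x=y$ for the type of paths $\Delta^1\to X$ from $x$ to $y$, and $x\seq y$ for strict equality. A \emph{strict proposition} is a subobject of the context, that is, an element of the subobject classifier $\Omega$. Every construction is carried out once, in the generic context of its inputs, and then pulled back. In this way all choices commute strictly with substitution.

The types and terms of $\B$ form presheaves $\Ty_n$ and $\Tm$, and the rules of $\HT$ become operations on them. In particular,
\[
 \Tm(\Pi AB)\cong\Pi_{a:\Tm A}\Tm(Ba),\qquad \Tm(\Sigma AB)\cong\Sigma_{a:\Tm A}\Tm(Ba),\qquad \Tm(\U_n)\cong\Ty_n .
\]
We need five facts about $\E$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:ext} A family $X$ is a fibration with contractible fibers if and only if it has an \emph{extender}: an operation extending each partial element $\varphi\to X$, for $\varphi:\Omega$, to an element. Both conditions say that $X$ lifts against all monomorphisms.
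\item\label{E:restr} If $\Phi\to\Psi$ is a monomorphism between fibrations and $Y$ is a fibration over $\Psi$, then restriction $\Pi_\Psi Y\to\Pi_\Phi Y$ is a fibration. Indeed, pullback along a fibration preserves trivial cofibrations, so the pushout-product of $\Phi\to\Psi$ with a trivial cofibration is a trivial cofibration. In particular, the strict fibers of restriction are equivalent to its homotopy fibers.
\item\label{E:disc} Call a map \emph{discrete} if it is a covering of simplicial sets at each object of $\B$. A discrete map has unique lifts against trivial cofibrations, so it is a fibration in whose fibers all paths are constant. Maps between presheaves of sets, such as $\Tm\to\Ty_n$, are discrete. So are the fibrant strict propositions, which are objectwise unions of components.
\item\label{E:white} Truncations and equivalences are computed objectwise. Hence a map that is $k$-connected for all $k$ is an equivalence. A fibration $X$ satisfies $\|X\|$ if and only if all its fibers over vertices are nonempty. Over a representable context, $X$ then has a section.
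\item\label{E:choice} Each $\Tm A$ satisfies choice: $\Pi_a\|Z a\|$ implies $\|\Pi_a Za\|$. Indeed, the fiber of $\Pi_aZa$ over a vertex at $\Gamma\in\B$ is the fiber of $Z$ over the generic term at $\Gamma.A$, so \ref{E:white} applies.
\end{enumerate}

\subsection{Small types}

Let $\bigcirc$ be nullification at the types $\Tm K$, where $K:\Ty_n$ comes with a term of $\mathsf{isContr}(K)$ and $n$ is arbitrary. We call these types the \emph{generators}. We write $\eta:X\to\bigcirc X$ for the unit, and call $X$ \emph{acyclic} if $\bigcirc X$ is contractible.

We use the basic theory of modalities \cite{RSS}. Modal types are closed under $\Sigma$, $\Pi$ and path types. Sections of a modal family over $\bigcirc X$ are determined by their restriction along $\eta$. Acyclic types are closed under $\Sigma$. A map into a modal type is equivalent to $\eta$ if and only if its fibers are acyclic, and we then call it a \emph{unit}. Since the generators are inhabited, propositions are modal. It follows that $\eta$ is surjective and that acyclic types are merely inhabited.

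\begin{lemma}[Evaluation]\label{lem:eval}
Let $Z$ be acyclic and $z_0:Z$. Let $F:Z\to\V$ be a family of modal types that factors through a modal type. Then evaluation $\Pi_zFz\to Fz_0$ is an equivalence.
\end{lemma}
\begin{proof}
Maps from $Z$ to a modal type are constant. So $F$ is constant, and $Fz_0\to(Z\to Fz_0)$ is an equivalence.
\end{proof}

\begin{definition}[Small types]
For $A:\Ty_n$, put $\wh A:=\bigcirc\Tm A$. A type is \emph{$n$-small} if it is merely equivalent to $\wh A$ for some $A:\Ty_n$, and \emph{small} if it is $n$-small for some $n$. Let $\V_n$ be the subuniverse of $\V$ consisting of the $n$-small types.
\end{definition}

A term of $\Id(a,a')$ gives a path $\eta a=\eta a'$, because the map $(a',p)\mapsto\eta a'$ from the generator $\Sigma_{a'}\Tm(\Id(a,a'))$ is constant. Hence an equivalence $A\simeq B$ in $\B$ induces an equivalence $\wh A\simeq\wh B$. Likewise, $\wh P$ is a proposition whenever $P$ is one in $\B$.

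\begin{proposition}[Completion preserves the type formers]\label{prop:completion}
Let $A:\Ty_m$ and $B:\Tm A\to\Ty_n$.
\begin{enumerate}[noitemsep]
\item The type $\V_n$ is modal. So $a\mapsto\wh{Ba}$ extends to a family $\wh B:\wh A\to\V_n$.
\item We have $\hatof{\Sigma AB}\simeq\Sigma_{x:\wh A}\wh B x$.
\item There are equivalences $\theta:\hatof{\Id(a,a')}\simeq(\eta a=\eta a')$ with $\theta(\eta\,\refl)=\refl$.
\item The map $\Pi_a\Tm(Ba)\to\Pi_a\wh{Ba}$ given by $\eta$ is a unit.
\item The map $\Ty_n\to\V_n$, $A\mapsto\wh A$, is a unit. Thus $\wh{\U_n}\simeq\V_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\Tm K$ be a generator with center $k_0$. The path types of $\V_n$ are types of equivalences between modal types, so they are modal. Therefore the constant map $\V_n\to(\Tm K\to\V_n)$ is an embedding. To see that it is surjective, let $F:\Tm K\to\V_n$. By \ref{E:choice}, there merely is $D:\Tm K\to\Ty_n$ with $Fk\simeq\wh{Dk}$ for all $k$. Transport in $\B$ along the contraction of $K$ gives equivalences $Dk\simeq Dk_0$. So $F$ is constant by ambient univalence.

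(2) The map $\Sigma_a\Tm(Ba)\to\Sigma_a\wh{Ba}\to\Sigma_x\wh Bx$ is a fiberwise unit followed by a pullback of $\eta$. Its fibers are acyclic and its codomain is modal.

(3) Extend $a'\mapsto\hatof{\Id(a,a')}$ to $\wh A$. By (2), the total space is the nullification of a generator, hence contractible. The family contains $\eta\,\refl$ over $\eta a$, so it is the family of paths starting at $\eta a$.

(4) Let $\chi:\hatof{\Pi AB}\to\Pi_a\wh{Ba}$ be the induced map. It is surjective by \ref{E:choice} and the surjectivity of $\eta$. We show by induction on $k$ that $\chi$ is $k$-connected for all $A$ and $B$, which suffices by \ref{E:white}. For the step, it is enough that $\ap_\chi$ is $k$-connected on paths between points $\eta f$ and $\eta g$. We claim that it agrees with the composite
\[
 (\eta f=\eta g)\simeq\hatof{\Id(f,g)}\simeq\hatof{\Pi_a\Id(fa,ga)}\xrightarrow{\ \chi\ }\Pi_a\hatof{\Id(fa,ga)}\simeq\Pi_a\bigl(\eta(fa)=\eta(ga)\bigr),
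\]
built from (3) and function extensionality in $\B$. This composite is $k$-connected by the induction hypothesis.

Since the codomain is modal, it suffices to compare the two maps on $\theta(\eta p)$ for $p:\Tm(\Id(f,g))$. Letting $(g,p)$ vary, we obtain two sections of the family $\Pi_a(\eta(fa)=\eta(ga))$ over a generator. This family factors through the modal type $\Pi_a\wh{Ba}$. Both sections send $(f,\refl)$ to reflexivity, so they agree by Lemma~\ref{lem:eval}.

(5) Let $A,A':\Ty_n$. By (4), $\hatof{A\to A'}\simeq(\wh A\to\wh{A'})$, with $\eta f$ corresponding to the induced map $\wh f$. The proposition $\hatof{\mathsf{isEquiv}\,f}$ holds if and only if $\wh f$ is an equivalence. We noted one direction above. Conversely, an inverse of $\wh f$ merely has the form $\wh g$, and by (3) and (4) there merely are terms that exhibit $g$ as a homotopy inverse of $f$. With (2), we obtain $\hatof{\mathsf{Equiv}(A,A')}\simeq(\wh A\simeq\wh{A'})$.

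Let $E:\wh{\U_n}\to\V_n$ be the induced map. Its fiber over $\wh A$ is $\Sigma_y(\wh A\simeq Ey)$, which by (2) is the completion of $\Sigma(A':\U_n).\,\mathsf{Equiv}(A,A')$. This is contractible by univalence in $\B$. Every point of $\V_n$ merely has the form $\wh A$, so $E$ is an equivalence.
\end{proof}

\begin{corollary}[Closure properties]\label{cor:closure}
Small types are closed under $\Sigma$, $\Pi$, path types, and products indexed by a type $\Tm A$, with the same levels as in $\HT$. The type $\V_n$ and all $n$-small types are $(n+1)$-small.
\end{corollary}
\begin{proof}
Smallness is a proposition, so we may assume that the index type is $\wh A$ or $\Tm A$. By \ref{E:choice} and (1), a family of $n$-small types over it merely comes from some $B:\Tm A\to\Ty_n$. Now apply (2)--(5), using the surjectivity of $\eta$ for path types and lifting in $\B$ for the change of level.
\end{proof}

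\section{A univalent universe of strict sheaves}\label{sec:sheaves}

\subsection{The topology of small types}

A type $X$ is \emph{$\varphi$-null} if the constant map $X\to X^\varphi$ is an equivalence. A sieve $S$ on $\Gamma\in\B$ is a fibrant strict proposition in context $\yo\Gamma$. We say that $S$ \emph{covers} if, for each $n$, the ambient statement that all $X:\V_n$ are $S$-null holds in this context.

These sieves form a Grothendieck topology $j$. Maximal sieves cover, and covers are stable under pullback. For transitivity, suppose that $S$ covers and that $S'$ covers along each element of $S$. By \ref{E:white}, every small $X$ is $S'$-null under the assumption $S$, so $X^S\to(X^{S'})^S$ is an equivalence. So are $X\to X^S$ and $X^{S'}\to(X^{S'})^S\cong(X^S)^{S'}$. By two-out-of-three, $X$ is $S'$-null.

By a \emph{sheaf} we mean a simplicial object in $j$-sheaves of sets. This is a strict condition. We write $\sh$ for sheafification and $\Omega_j$ for the sheaf of closed strict propositions. A \emph{family of sheaves} over $Z\in\E$ is a map with unique lifts against dense monomorphisms, or equivalently the pullback of a map of sheaves along $Z\to\sh Z$. Such families are closed under $\Sigma$, strict equality, path types, and products over arbitrary index types. As a retract of $\Omega$, the sheaf $\Omega_j$ has an extender, and hence so does each $X\to\Omega_j$. For a sheaf $X$, the singleton map from $X$ to $(X\to\Omega_j)$ is injective.

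\begin{lemma}[Dense propositions]\label{lem:dense}
Let $\varphi$ be a fibrant strict proposition in any context. If all small types are $\varphi$-null in this context, then $\varphi$ is dense.
\end{lemma}
\begin{proof}
By \ref{E:disc}, the sieve on which a simplex lies in $\varphi$ is the sieve on which its first vertex does. Pulling the hypothesis back along this vertex shows that the sieve covers.
\end{proof}

\begin{lemma}[Strict copies]\label{lem:copy}
Let $X$ be a small fibration whose fibers are sets, and let $[X]$ be its quotient by fiberwise homotopy. Then $[X]$ is a discrete family of sheaves, and $X\to[X]$ is an equivalence. If $X$ is a proposition, then $[X]$ is a strict proposition.
\end{lemma}
\begin{proof}
At each object of $\B$, we have a Kan fibration with homotopy discrete fibers. Its fiberwise set of components is a covering, and the quotient map is a weak equivalence. The covering is injective if the fibers are empty or contractible.

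For the sheaf condition, take a simplex $\yo\Gamma\times\Delta^k$ of the context and a covering sieve $S$. The sections of $[X]$ over $\yo\Gamma\times\Delta^k$ and over $S\times\Delta^k$ form discrete simplicial sets. Restriction is a weak equivalence between them because $[X]$ is small and hence $S$-null. So it is a bijection.
\end{proof}

\begin{lemma}[Sheaf replacement]\label{lem:replace}
Every fibration $X\to Y$ between closed small types is weakly equivalent to a fibration between fibrant sheaves.
\end{lemma}
\begin{proof}
Suppose that $Z$ is fibrant and weakly equivalent to a closed small type. Then $Z(\Gamma)\to\mathrm{Map}(S,Z)$ is a weak equivalence for each covering sieve $S$ on $\Gamma$. The plus construction $Z^+(\Gamma)$ is the filtered colimit of the spaces $\mathrm{Map}(S,Z)$. Hence $Z\to Z^+$ is a weak equivalence.

Define a transfinite chain of fibrations $X_\alpha\to Y_\alpha$ between fibrant objects, starting with $X\to Y$. At a successor, apply the plus construction to both objects and replace the resulting map by a fibration between fibrant objects. At a limit, take the colimit and replace it in the same way. By induction, all transition maps are weak equivalences.

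Let $\mu$ be a regular cardinal such that all sieves, and the domains and codomains of a set of generating trivial cofibrations, are $\mu$-presentable. The colimit of the first $\mu$ stages is a fibration between fibrant objects. Both objects are sheaves. A matching family is defined at some stage and acquires an amalgamation at the next, and two elements that agree on a cover at some stage are identified at the next.
\end{proof}

\subsection{The universe}

Apply Lemma~\ref{lem:replace} to the projection $\hatof{\Sigma(A:\U_n).A}\to\wh{\U_n}$, replaced by a fibration. By Proposition~\ref{prop:completion}, we obtain a fibrant sheaf $D_n$ with a fibration of sheaves $Y$ over it, whose classifying map is an equivalence $D_n\simeq\V_n$. This is not yet sufficient. A small fibration of sheaves is \emph{equivalent} to a pullback of $Y$, whereas the $\beta$- and $\eta$-rules require an \emph{isomorphism}.

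A family is \emph{$\kappa$-bounded} if its pullbacks to representables have cardinality less than $\kappa$. We use the theorem of Gratzer, Shulman and Sterling \cite[\S4]{GSS}. For each sufficiently large inaccessible $\kappa$, there is a sheaf $O$ carrying a generic $\kappa$-bounded family of sheaves that satisfies \emph{realignment}: a classifying square for the restriction of such a family to a subobject extends to one for the whole family. By sheafifying the base, this applies over any object of $\E$.

Choose inaccessibles $\kappa_0<\kappa_1<\cdots$ with such universes $O_n$. We take $\kappa_0$ to bound $\B$ and all the $D_n$ with their families, and $\kappa_{n+1}$ to bound $O_n$. A family is \emph{admissible at level $n$} if it is an $n$-small fibration of $\kappa_n$-bounded sheaves.

\begin{proposition}[The universe of sheaves]\label{prop:universe}
For each $n$, there is a $\kappa_{n+1}$-bounded sheaf $\UU_n$ with a family $\El$, admissible at level $n$, such that:
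\begin{enumerate}[noitemsep]
\item $\UU_n$ is fibrant, and the map $\UU_n\to\V_n$ classifying $\El$ is an equivalence;
\item every family that is admissible at level $n$ is a pullback of $\El$.
\end{enumerate}
\end{proposition}
\begin{proof}
An element of $\UU_n$ consists of $y:D_n$, a sheaf $T:O_n$, an extender for $T$, and a homotopy $h:(Yy\times T)\times\Delta^1\to Yy\times T$ such that
\[
 h(z,0)\seq z,\qquad h(h(z,1),i)\seq h(z,1).
\]
Each component ranges over a sheaf, so $\UU_n$ is a sheaf. Let $\El$ be the family of fixed points of the idempotent $h(-,1)$. It is a deformation retract of $Yy\times T$, and $T$ is a contractible fibration by \ref{E:ext}. Hence $\El$ is a fibration of sheaves that is equivalent to $Yy$.

(1) It suffices to give an extender for the fibers of $\UU_n\to D_n$. Fix $y$, and suppose that $T$, its extender and $h$ are given on a strict proposition $\varphi$. By realignment, extend $T$ to a code for $T':=\Pi_\varphi T$. The pointwise extender for $T'$ extends the given one.

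It remains to extend $h$. Let $z=(b,t):Yy\times T'$, and let $\psi$ be the strict proposition $\varphi\to(h(z,1)\seq z)$. Since $Yy$ is a fibration, there is a path $\omega$ in $Yy$ that starts at $b$, is the first component of $h(z,-)$ on $\varphi$, and is constant on $\psi$. The last two requirements are compatible, because $h(z,-)$ is constant when $z$ is a fixed point. Put
\[
 h'(z,i):=\bigl(\omega(i),\ \lambda(p:\varphi).\,\mathrm{pr}_2\,h(z,i)\bigr).
\]
This extends $h$ and starts at $z$. The endpoint $h'(z,1)$ satisfies $\psi$, and $h'$ is constant on the points that satisfy $\psi$. So both equations hold.

(2) Let $X$ be admissible. Since $D_n\simeq\V_n$, there are $y$ and an equivalence $f:X\to Yy$. Let $T$ be a code for $X\to\Omega_j$, with its extender. The map $X\to Yy\times T$ given by $f$ and the singleton map is a monomorphism and a weak equivalence between fibrations. It is therefore a fiberwise strong deformation retract. The deformation is a homotopy $h$ as required, with fixed points isomorphic to $X$.
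\end{proof}

We suppress $\El$, and treat an admissible family as an element of $\UU_n$ by choosing a code. By Corollary~\ref{cor:closure}, admissible families are closed under $\Sigma$, $\Pi$, path types, products over $\Tm A$, and strict fibers of fibrations between them. The type $\UU_n$ is admissible at level $n+1$. By (1), every small fibration is equivalent to an admissible one.

Let $\M$ be the category with families whose contexts are the objects of $\E$, whose types of level $n$ are the maps into $\UU_n$, and whose terms are sections. It has $\Pi$, $\Sigma$, unit types and universes, which are the ambient ones up to isomorphism.

\section{Relating a model to its completion}\label{sec:relation}

We construct a model $\G$ of relations between $\B$ and $\M$. The remaining structure of $\M$ is obtained along the way.

\subsection{Good relations}

\begin{definition}[Good relation]
Let $A:\Ty_n$ and $X:\UU_n$. A relation $R:\Tm A\to X\to\UU_n$ is \emph{good} if
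\begin{enumerate}[label=(\roman*),noitemsep]
\item $\Sigma_xR(a,x)$ is contractible for each $a$, and
\item $\Sigma_aR(a,x)$ is acyclic for each $x$.
\end{enumerate}
\end{definition}

Condition (i) says that $R(a,x)\simeq(fa=x)$ for a unique function $f$. Condition (ii) then says that $f$ is a unit, so that $f=e\circ\eta$ for a unique equivalence $e:\wh A\simeq X$. Thus goodness of $R$ is the fiber over $R$ of the map that sends $e$ to the graph of $e\circ\eta$. In particular, it is an $(n+1)$-small proposition. Using Lemma~\ref{lem:copy}, put
\[
 \Rel_n(A,X):=\Sigma(R:\Tm A\to X\to\UU_n).\,[\,R\text{ is good}\,].
\]
This type is admissible at level $n+1$, and
\begin{equation}\label{eq:rel}
 \Rel_n(A,X)\simeq(\wh A\simeq X).
\end{equation}
It follows that a good relation stays good when it is pulled back along an equivalence $A'\simeq A$ of $\B$ and an equivalence $X'\simeq X$.

A context of $\G$ is a triple $(\Gamma,\Gamma^m,\Gamma^r)$. Here $\Gamma\in\B$ and $\Gamma^m\in\E$, and $\Gamma^r$ is a presheaf on the category of elements of $\yo\Gamma\times\Gamma^m$, with total object $\Gamma^t$. A type of level $n$ consists of $A\in\Ty_n(\Gamma)$, a map $X:\Gamma^m\to\UU_n$, and a section $R$ of $\Rel_n(A,X)$ over $\Gamma^t$. A term consists of a term $a$ of $A$, a section $x$ of $X$ over $\Gamma^m$, and a section $r$ of $R(a,x)$ over $\Gamma^t$. Substitutions are triples of the same kind, and the extended context is $(\Gamma.A,\ \Gamma^m.X,\ \Sigma_{\Gamma^r}R)$.

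We call the three components the \emph{base part}, the \emph{sheaf part} and the \emph{relational part}. The base part of each operation below is the given operation of $\B$, and its sheaf part depends only on the sheaf parts of the inputs. Hence the projections $\B\leftarrow\G\to\M$ preserve all structure.

\begin{lemma}[$\Pi$, $\Sigma$ and universes]\label{lem:core}
The model $\G$ has $\Pi$-types, $\Sigma$-types, unit types and universes.
\end{lemma}
\begin{proof}
Let $(A,X,R)$ be a type, and let $(Ba,\,X'x,\,R'_{a,x,r})$ be a type over it. We use the relations
\begin{align*}
 R_\Sigma((a,b),(x,y))&:=\Sigma(r:R(a,x)).\,R'_{a,x,r}(b,y), & R_{\mathbf 1}&:=\mathbf 1,\\
 R_\Pi(f,g)&:=\Pi_{a,x,r}\,R'_{a,x,r}(fa,gx), & R_{\U_n}&:=\Rel_n .
\end{align*}
They are admissible, and the required bijections on terms are immediate. It remains to check goodness. For $R_\Sigma$ and $R_{\mathbf 1}$, use that contractible types and acyclic types are closed under $\Sigma$. For $R_{\U_n}$, use \eqref{eq:rel}: condition (i) is Proposition~\ref{prop:universe}(1), and (ii) is Proposition~\ref{prop:completion}(5).

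For (i) of $R_\Pi$, put $Z_x:=\Sigma_aR(a,x)$. Then
\[
 \Sigma_gR_\Pi(f,g)\simeq\Pi_x\,\Sigma_{y:X'x}\,\Pi_{(a,r):Z_x}\,R'_{a,x,r}(fa,y).
\]
Fix $x$. Since $Z_x$ is acyclic and contractibility is a proposition, we may choose $(a,r):Z_x$. The universes $\UU_k$ are modal, so Lemma~\ref{lem:eval} identifies the factor at $x$ with $\Sigma_yR'_{a,x,r}(fa,y)$. This is contractible.

For (ii), let $(x_a,r_a)$ be the center of $\Sigma_xR(a,x)$. Then
\[
 \Sigma_fR_\Pi(f,g)\simeq\Pi_a\,\Sigma_b\,R'_{a,x_a,r_a}(b,gx_a).
\]
By \eqref{eq:rel}, this is a fiber of $\Pi_a\Tm(Ba)\to\Pi_a\wh{Ba}$. It is acyclic by Proposition~\ref{prop:completion}(4).
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $(A,X,R)$ be a closed type of $\G$. Every closed term of $A$, and every closed term of $X$, is part of a closed term of $\G$.
\end{lemma}
\begin{proof}
Given $a$, take the center of $\Sigma_xR(a,x)$. Given $x$, the type $\Sigma_aR(a,x)$ is acyclic and hence merely inhabited. The terminal presheaf is representable, so this type has a global element by \ref{E:white}.
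\end{proof}

Thus any constant of $\B$ can be lifted to $\G$ as soon as its type has been interpreted. Only the judgmental equations need further work.

\subsection{Identity types and inductive types}

\begin{lemma}[Identity types]\label{lem:id}
The models $\G$ and $\M$ have identity types with judgmental computation, and those of $\M$ are the path types. For $r,r':R(a,x)$, the relation between $\refl_a$ and $\refl_x$ over $(r,r')$ is equivalent to $r=r'$.
\end{lemma}
\begin{proof}
We first note that a section $k$ of a fibration $Q$ over $Z$ can be made to take a value $d$ strictly at $z_0$, given a path $d=kz_0$. The type $\Sigma_y(y=kz)$ is contractible, and the path is a partial element of it, defined on $z\seq z_0$. Extend it by \ref{E:ext}. Applied to ambient path induction, this gives the eliminator of $\M$.

Let $(A,X,R)$ be a type, with $e$ and $f=e\circ\eta$ as above. We regard elements of $R(a,x)$ as paths $fa=x$. For $p:\Tm(\Id(a,a'))$, put $f(p):=\ap_e(\theta(\eta p))$. Given $r:R(a,x)$, $r':R(a',x')$ and $q:x=x'$, choose an admissible family with
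\[
 R_\Id(p,q)\simeq\bigl(r\cdot q=f(p)\cdot r'\bigr).
\]
Condition (i) is clear. Condition (ii) holds because $p\mapsto f(p)$ is a unit, by Proposition~\ref{prop:completion}(3). Since $f(\refl)=\refl$, we have $R_\Id(\refl,\refl)\simeq(r=r')$, and this provides the relational part of reflexivity.

For the eliminator, fix $(a,x,r)$, and let $Z$ be the type of all $(a',x',r',p,q)$ together with an element of $R_\Id(p,q)$. Contracting $(x',r')$, and then $q$ with the last component, shows that $Z$ is equivalent to the generator $\Sigma_{a'}\Tm(\Id(a,a'))$. Evaluate the relation of the motive at the base and sheaf parts of the eliminator. This gives a family $Z\to\UU_k$. Those two parts compute strictly, so the relational part of the method is an element of this family at reflexivity. Lemma~\ref{lem:eval} extends it to a section up to a path, and the first paragraph makes the equation strict.
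\end{proof}

For recursive types, we need a recursive version of this adjustment. A \emph{signature} consists of a type $I$ of indices and a type $L$ of labels. Each label $l$ has a target $\tau l:I$, an arity $\Ar(l)$, and sources $\sigma(l,b):I$ for $b:\Ar(l)$. These types need not be fibrant. An \emph{algebra} is a family $Z$ over $I$ with elements $s(l,u):Z(\tau l)$ for $u:\Pi_bZ(\sigma(l,b))$.

\begin{lemma}[Strictifying recursion]\label{lem:rectify}
Let $(Z_0,s_0)$ be an algebra for a $\kappa_n$-bounded signature, with $Z_0$ admissible at level $n$. There is an algebra $(Z,s)$, admissible at level $n$, and a strict algebra map $Z\to Z_0$ that is an equivalence, such that the following holds in every extended context.

Let $Q$ be a fibration of sheaves over $\Sigma_IZ$, with elements $q(l,u,v):Q(s(l,u))$ for $v:\Pi_bQ(ub)$. Let $k$ be a section with paths $\beta(l,u):k(s(l,u))=q(l,u,k\circ u)$. Then there are a section $k'$ and paths $h(z):k'z=kz$ such that
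\[
 k'(s(l,u))\seq q(l,u,k'\circ u),\qquad h(s(l,u))\cdot\beta(l,u)=\ap_{q(l,u,-)}(h\circ u).
\]
\end{lemma}
\begin{proof}
For a family of sheaves $P$ over $\Sigma_IZ_0$, let $FP(i,z)$ be the type of triples $(l,w,p)$ with $(\tau l,s_0(l,w))\seq(i,z)$ and $p:\Pi_bP(\sigma(l,b),wb)$. Let $P$ be the initial family of sheaves with a constructor
\[
 \mathsf{node}:\ \Sigma(\varphi:\Omega_j).\,\bigl(\varphi\to\sh(FP(i,z))\bigr)\longrightarrow P(i,z).
\]
This is the initial algebra of a dependent polynomial functor in the topos of sheaves. So it exists, is stable under pullback \cite{GH}, and is $\kappa_n$-bounded.

The constructor is an isomorphism, and its domain has an extender: given a partial element, take the closure of the proposition on which its second component is defined, and use the sheaf property. Hence $P$ is a contractible fibration. Put $Z(i):=\Sigma_{z:Z_0(i)}P(i,z)$, which is admissible and equivalent to $Z_0(i)$. For $u=(w,p)$, put
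\[
 s(l,u):=\bigl(s_0(l,w),\ \mathsf{node}(\top,(l,w,p))\bigr).
\]

We define $(k'z,h(z))$ in the contractible sheaf $\Sigma_{y:Qz}(y=kz)$ by induction on the $P$-component $\mathsf{node}(\varphi,c)$ of $z$. By \ref{E:ext}, it suffices to define it under the assumption $\varphi$. Since the target is a sheaf, the universal property of $\sh$ lets us assume that $c$ is a triple $(l,w,p)$. Then $z\seq s(l,u)$ for $u=(w,p)$, and $k'$ and $h$ are already defined on each $ub$. We take
\[
 \bigl(q(l,u,k'\circ u),\ \ap_{q(l,u,-)}(h\circ u)\cdot\beta(l,u)^{-1}\bigr).
\]
For $\varphi=\top$ the extender returns exactly this element, which gives both equations.
\end{proof}

\begin{proposition}[The relational model]\label{prop:G}
Both $\G$ and $\M$ are models of $\HT+\Ax$, and the projections $\B\leftarrow\G\to\M$ are morphisms of models.
\end{proposition}
\begin{proof}
We treat the inductive types one at a time, in four steps. We display the case of $W$-types, with parameters $(A,X,R)$ and $(Ba,X'x,R'_{a,x,r})$.

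\smallskip\noindent\textbf{Step 1: the type and its point constructors.}
These are closed constants, so Lemma~\ref{lem:transfer} lifts them to $\G$. We obtain a sheaf part $W^m$ and a good relation $R_W$, each with a constructor.

\smallskip\noindent\textbf{Step 2: replacing the two algebras.}
The sheaf $W^m$ is an algebra for the signature with one index, labels $x:X$ and arities $X'x$. Replace it by the algebra of Lemma~\ref{lem:rectify}, and pull $R_W$ back along the algebra map. The relation is still good, and it still has a constructor because the map preserves constructors strictly.

Now $R_W$ is an algebra for a signature with indices $\Tm W\times W^m$. A label is a tuple $(a,x,r,f,g)$ with $f:\Tm(Ba)\to\Tm W$ and $g:X'x\to W^m$. Its target is $(\sup(a,f),\sup(x,g))$, its arity is $\Sigma_{b,y}R'_{a,x,r}(b,y)$, and its sources are $(fb,gy)$. Replace $R_W$ by the algebra of Lemma~\ref{lem:rectify} as well. This does not affect goodness.

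\smallskip\noindent\textbf{Step 3: the sheaf part of the eliminator.}
For each level of motives, consider the following closed type of $\HT$. It assigns to all parameters, motives and methods a pair $(k,\beta)$, where $k$ is a section of the motive and $\beta$ gives the computation rules for point constructors as identifications. In $\B$, it is inhabited by the eliminator with $\beta=\refl$. Transfer this term to $\G$.

Apply Lemma~\ref{lem:rectify} to its sheaf part $(k,\beta)$, in the generic context of the sheaf parts of the inputs. We obtain $k'$ that satisfies the computation rules strictly. The paths $h$, with the second equation of the lemma, form a path from $(k',\refl)$ to $(k,\beta)$. Transporting the relational part along it, we may assume that the sheaf part is $(k',\refl)$.

\smallskip\noindent\textbf{Step 4: the relational part of the eliminator.}
Evaluate the relation of the motive at the base and sheaf parts of the eliminator. This gives a fibration of sheaves $Q$ over the total space of $R_W$. Since both parts compute strictly, the relational parts of the methods are operations $q$ as in Lemma~\ref{lem:rectify}. The relational part of $k$ is a section of $Q$. The relational part of $\beta$ relates $\refl$ to $\refl$, so by Lemma~\ref{lem:id} it provides the paths that Lemma~\ref{lem:rectify} requires. That lemma yields a section that computes strictly. Now all three parts of the eliminator satisfy the computation rules.

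\smallskip
The other inductive types differ only in their signatures. The empty type has no labels, the natural numbers have a nullary and a unary constructor, and the point constructors of sums and pushouts have empty arities. For pushouts, we transfer the path constructor after Step~2, and its computation rule after Step~4. Finally, we transfer function extensionality, univalence, and the constants of $\Ax$ in their given order.
\end{proof}

\subsection{The strict rules for sheaves}

\begin{lemma}[Strict rules in $\M$]\label{lem:M}
The model $\M$ is a model of $\XT+\Ax$.
\end{lemma}
\begin{proof}
Copies are given by Lemma~\ref{lem:copy}, with $\varepsilon$ a homotopy inverse of the quotient map. Reflection holds by \ref{E:disc}. A face $\varphi$ is an admissible strict proposition. The extension type is the strict fiber of $X\to X^\varphi$ over the given partial element. By \ref{E:restr}, it is admissible and \eqref{eq:compare} is an equivalence.

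Suppose that $P\vee Q$ has a term in some context of $\M$. Then it is contractible. By its universal property, which is provable in $\HT$, the constant map
\[
 X\longrightarrow\Sigma(u:P\to X).\,\Sigma(v:Q\to X).\,\Pi_{p,q}\,(up=vq)
\]
is an equivalence for all $n$ and all $X:\UU_n$. The codomain is equivalent to $X^{[P]\cup[Q]}$, since the strict union $[P]\cup[Q]$ is a fibrant proposition equivalent to the ambient join. As $\UU_n\simeq\V_n$, Lemma~\ref{lem:dense} shows that $[P]\cup[Q]$ is dense. Sections of a family of sheaves therefore correspond bijectively to sections over this union, which are the compatible pairs.

Similarly, if the empty type has a term, then all small types are contractible. The empty subobject is then dense, and each family of sheaves has exactly one section.
\end{proof}

The \emph{contextual core} of a model is the model of its telescopes. A morphism is a \emph{trivial fibration} if, over each context, it is surjective on types and on the terms of each type. Trivial fibrations are in particular weak equivalences \cite{KL18}.

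\begin{theorem}[Strictification of models]\label{thm:models}
For every set-sized model $\B$ of $\HT$, there are a model $\M$ of $\XT$ and morphisms $\B\leftarrow\G\to\M$ of models of $\HT$ that are trivial fibrations on contextual cores.
\end{theorem}
\begin{proof}
Over a telescope, terms correspond to closed terms of an iterated $\Pi$-type, and types correspond to terms of a universe. So both projections have the lifting property by Lemma~\ref{lem:transfer}.
\end{proof}

\section{The equivalence of the two theories}\label{sec:equivalence}

Let $\C$ be the syntax of $\HT+\Ax$, let $\Sy$ be the syntax of $\XT+\Ax$, and let $\iota:\C\to\Sy$ be the canonical morphism. Theorem~\ref{thm:models} for $\C$ already shows that $\iota$ reflects inhabitation. To compare individual terms and types, we apply the construction to both syntaxes at once.

\subsection{The collage of the two syntaxes}

Let $\B$ be the \emph{collage} of $\iota$. It contains $\C$ and $\Sy$ as disjoint full subcategories. A morphism from $\Delta\in\Sy$ to $\Gamma\in\C$ is a substitution $\Delta\to\iota\Gamma$, and there are no morphisms from $\C$ to $\Sy$. Types and terms over an object are those of the model it belongs to. They are reindexed along a mixed morphism by applying $\iota$ and then substituting. Since $\iota$ preserves all structure, $\B$ is a model of $\HT+\Ax$, with terminal object $1_\C$.

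Presheaves over $\yo1_\Sy$ are just presheaves on $\Sy$. So in this context, $\Ty_n$ and $\Tm$ also carry the operations of $\XT$.

Let $\G_\C$ and $\G_\Sy$ be the parts of $\G$ whose base contexts lie in $\C$ and in $\Sy$. Both are models of $\HT+\Ax$, where $\G_\Sy$ has terminal context $(1_\Sy,1,1)$. Restriction of relational parts along $\yo\iota\Gamma\to\yo\Gamma$ is a morphism $\rho:\G_\C\to\G_\Sy$ over $\iota$. It leaves sheaf parts unchanged.

\begin{lemma}[Strict rules for relations]\label{lem:GS}
The model $\G_\Sy$ is a model of $\XT+\Ax$, and its projection to $\Sy$ is a morphism of such models.
\end{lemma}
\begin{proof}
Base parts are given by $\Sy$, and sheaf parts by Lemma~\ref{lem:M}. We construct the relational parts in the context $\yo1_\Sy$. If the sheaf part $X$ of a type is a proposition, then condition (i) shows that every $a$ is related to every $x:X$. This takes care of the two proofs of $\mathsf{isEquiv}$ in Definition~\ref{def:xt}.

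\emph{Copies.} Let $(A,X,R)$ be a set. Then $X$ is a set, so $R$ takes values in propositions. Define
\[
 R_{[A]}(u,y):=[\,R(\varepsilon u,\varepsilon y)\,].
\]
This relation is good, being equivalent to a pullback of $R$ along equivalences. The relational part of $\varepsilon$ is the map $[R]\to R$. If two terms of the copy are identified, their base parts are equal by reflection in $\Sy$, and their sheaf parts by reflection in $\M$. Their relational parts then lie in the same strict proposition, so they are equal too.

\emph{Faces.} For a face $(\varphi,\varphi^m,R_\varphi)$, put $\varphi^t:=\Sigma_{p:\Tm\varphi}\Sigma_{p':\varphi^m}R_\varphi(p,p')$. All three constituents are fibrant strict propositions, the first by reflection in $\Sy$. The fibers of $\varphi^t\to\varphi^m$ are acyclic and hence merely inhabited. So $\varphi^t$ and $\varphi^m$ are the same strict proposition.

\emph{Extension types.} Let $(A,X,R)$ be a type with a partial element along this face, whose relational part is $a^r$. Define
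\[
 R_{\mathrm{ext}}(u,y):=\Sigma\bigl(r:R(\out\,u,\out\,y)\bigr).\ \Pi(p:\varphi^t).\ r\seq a^rp .
\]
This is well typed because $u$ and $y$ satisfy their boundary conditions strictly. It is admissible by \ref{E:restr}, and the bijection $\out$ holds in each of the three parts.

By \ref{E:restr} again, the equation $r\seq a^rp$ may be replaced by a path without changing the homotopy type. By Lemmas~\ref{lem:core} and~\ref{lem:id}, the resulting type is equivalent to the relation for the codomain of \eqref{eq:compare}, evaluated at the images of $u$ and $y$. That relation is good, and \eqref{eq:compare} is an equivalence in both $\Sy$ and $\M$. Hence $R_{\mathrm{ext}}$ is good.

\emph{Case analysis.} Given a term of $P\vee Q$ and a compatible pair, the base parts glue uniquely in $\Sy$ to a term $a$, and the sheaf parts glue uniquely in $\M$ to a section $x$. The relational parts form a section of $R(a,x)$ over the subobject $[P]^t\cup[Q]^t$ of $\Gamma^t$. This subobject is the pullback of $[P]^m\cup[Q]^m$, which is dense by the proof of Lemma~\ref{lem:M}. Since $R(a,x)$ is a family of sheaves, the section extends uniquely. The case of the empty type is the same, with the empty subobject.
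\end{proof}

\subsection{Eliminating the strict rules}

\begin{theorem}[$\XT$ is Morita equivalent to $\HT$]\label{thm:main}
Let $\Ax$ be any set of axioms, and let $\Gamma$ be a context of $\HT+\Ax$.
\begin{enumerate}[noitemsep]
\item Let $A$ be a type of $\HT+\Ax$ over $\Gamma$, and let $s$ be a term of $\iota A$ in $\XT+\Ax$. Then $\HT+\Ax$ has a term $a:A$ such that $\XT+\Ax$ proves $\Id(s,\iota a)$.
\item For every type $A'$ of $\XT+\Ax$ over $\iota\Gamma$, there is a type $A$ of $\HT+\Ax$ over $\Gamma$ such that $\XT+\Ax$ proves $A'\simeq\iota A$.
\end{enumerate}
In particular, a type of $\HT+\Ax$ is inhabited in one theory if and only if it is inhabited in the other.
\end{theorem}
\begin{proof}
Statement (2) follows from (1) for $A=\U_n$. By abstracting over $\Gamma$, it suffices to prove (1) in the empty context.

By Proposition~\ref{prop:G}, Lemma~\ref{lem:GS} and initiality, the projections have sections $J:\C\to\G_\C$ and $J':\Sy\to\G_\Sy$. Both $\rho J$ and $J'\iota$ are morphisms of models of $\HT+\Ax$ out of $\C$, so they are equal. Write $JA=(A,X,R)$. Then $J's=(s,x,r)$, where $r$ is an element of $R(s,x)$ over $\yo1_\Sy$. The sheaf part $x$ is a \emph{global} element of $X$, because the sheaf part of the empty context is the terminal presheaf.

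By Lemma~\ref{lem:transfer}, there is a term $a$ of $A$ at $1_\C$, that is, a closed term of $\HT+\Ax$, with a global element of $R(a,x)$. Over $\yo1_\Sy$, both $s$ and $\iota a$ are now related to $x$. By \eqref{eq:rel}, we get $\eta s=\eta(\iota a)$. By Proposition~\ref{prop:completion}(3) and the surjectivity of $\eta$, the type $\Tm(\Id(s,\iota a))$ is merely inhabited over $\yo1_\Sy$. By \ref{E:white}, it has a section, which is a closed term of $\Id(s,\iota a)$ in $\Sy$.
\end{proof}

\begin{corollary}[Conservativity of face calculi]\label{cor:rs}
Let $\TT$ be a face calculus. For every closed type $A$ of $\RS[\TT]$, there is a closed type $A^\circ$ of $\HT[\TT]$ that is equivalent in $\XT[\TT]$ to the translation of $A$. It is unique up to an equivalence in $\HT[\TT]$. If $A$ is inhabited in $\RS[\TT]$, then $A^\circ$ is inhabited in $\HT[\TT]$.
\end{corollary}
\begin{proof}
Translate by Lemma~\ref{lem:translate}. Existence is Theorem~\ref{thm:main}(2). Uniqueness is Theorem~\ref{thm:main}(1) for the type of equivalences between two candidates. The last claim is Theorem~\ref{thm:main}(1) for $A^\circ$.
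\end{proof}

To compute $A^\circ$, one uses the equivalences $\varepsilon$ and \eqref{eq:compare}, which turn strict boundary conditions into identifications. For example, the arrows of simplicial type theory become \eqref{eq:hom}. Only the \emph{statement} has to be rewritten. Its proof may use the strict rules freely. Since $\XT[\TT]$ has the shapes as types, the theorem also covers proofs that quantify over them as types, or that mix both styles.

\section{Conclusions: The cost of a cofibration}\label{sec:conclusions}

\paragraph{Cofibrations in two-level type theory.}
We return to the setting of \cite[Def.~6.2]{Kraus}, with non-cumulative universes. The inner level is $\HT+\Ax$, and the outer level is extensional type theory. The conversion from inner to outer types is injective and preserves $\Pi$, $\Sigma$ and the unit type strictly. An outer type is \emph{fibrant} if it is strictly isomorphic to an inner one. A map $\Phi\to\Psi$ is a \emph{cofibration} if, for each fibrant family $Y$ over $\Psi$, the strict fibers of $\Pi_\Psi Y\to\Pi_\Phi Y$ are fibrant, and are contractible when $Y$ is pointwise contractible. We consider three outer postulates.
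\begin{itemize}[noitemsep,leftmargin=4em]
\item[$\mathsf{(mono)}$] Every strictly injective map between fibrant types is a cofibration.
\item[$\mathsf{(fact)}$] Every map between fibrant types factors as a strict injection into a fibrant type, followed by a trivial fibration.
\item[$\mathsf{(int)}$] There is a \emph{path interval} \cite[Def.~5.6]{Kraus}. This is an outer type $I$ with two points such that $\mathbf 1+^{\mathrm s}\mathbf 1\to I$ is a cofibration. Moreover, each $g:I\to Y$ into a fibrant type gives an identification of $g(0)$ with $g(1)$, naturally in $Y$ up to identification.
\end{itemize}
The first two together say that, up to equivalence, every map is a cofibration.

\begin{theorem}[Cofibrations are conservative]\label{thm:2ltt}
Two-level type theory with $\mathsf{(mono)}$, $\mathsf{(fact)}$ and $\mathsf{(int)}$ is conservative over $\HT+\Ax$: if it inhabits a type of $\HT+\Ax$, then so does $\HT+\Ax$. This holds whether or not pushouts are included in $\HT$.
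\end{theorem}
\begin{proof}
Take $\B=\C$ and let $\M$ be the inner level. The construction of $\G$ and $\M$ as models of $\HT$ does not depend on the presence of pushouts.

For the outer level, use the families of sheaves, with universes $O'_n:=O_n\times(\UU_n\to\Omega_j)$ decoded through the first factor. These satisfy realignment because the second factor has an extender. A classifying map for $\El$, paired with the singleton map, gives an injective conversion $\UU_n\to O'_n$. Choose the codes for outer $\Pi$, $\Sigma$ and unit types by realignment along the inclusion of the generic inner inputs, so that conversion preserves them strictly. The remaining outer type formers are those of the topos of sheaves. By Proposition~\ref{prop:universe}, every admissible family is fibrant in the sense of this two-level model.

For $\mathsf{(mono)}$, restriction along an injection is a fibration between admissible types, by \ref{E:restr}. Its strict fibers are therefore admissible, and they are contractible if $Y$ is pointwise contractible. For $\mathsf{(fact)}$, factor $\Phi\to\Psi$ through $\Psi\times(\Phi\to\Omega_j)$, using the singleton map.

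For $\mathsf{(int)}$, put $I:=\sh\Delta^1$. Sections of a family of sheaves over $I$ are sections over $\Delta^1$. Since $\E$ is a simplicial model category, $\Pi_IY\to Y(0)\times Y(1)$ is a fibration, and $\Pi_IY\to Y(0)$ is a trivial fibration. So $\Pi_IY$ is admissible, and the endpoint inclusion is a cofibration by the argument for $\mathsf{(mono)}$. By Lemma~\ref{lem:id}, a map $g:I\to Y$ is itself an identification of its endpoints. For $h:Y\to Z$, path induction identifies $h\circ g$ with $\ap_h(g)$, which is naturality.

Now let $A$ be a type of $\HT+\Ax$, which we may assume to be closed. By initiality, its interpretation in $\M$ is the sheaf part $X$ of its interpretation $(A,X,R)$ in $\G$. A two-level proof of $A$ gives a closed term of $X$, and Lemma~\ref{lem:transfer} gives a closed term of $A$ in $\C$.
\end{proof}

Kraus proves that, in the presence of $\mathsf{(int)}$, univalence and the existence of Glue structures are interderivable \cite[Thm.~6.3]{Kraus}. Combining this with Theorem~\ref{thm:2ltt}, his theory with a path interval and Glue structures inhabits exactly the same types of HoTT as HoTT itself does. No interval is needed on the HoTT side.

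\paragraph{What remains.}
We have not checked the additional coherence conditions that strictly cumulative universes would impose on our choices of codes. Our argument also says nothing about the modalities used in \cite{GWB}. Finally, for a recursively enumerable set of axioms, the terms in Theorem~\ref{thm:main} can be found by searching through derivations, but the proof gives no useful bound on their size. A practical translation from Rzk to a proof assistant for HoTT would need such a bound. Theorem~\ref{thm:main} guarantees that the translated proofs exist.

\end{document}
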